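\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\k}{\mathbf{k}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\0}{\mathbf{0}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\gcan}{\mathrm{gcan}}
\newcommand{\Bog}{\mathrm{bg}}
\newcommand{\hc}{\mathrm{h.c.}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Phonon velocity from an exact cancellation]{Phonon Velocity in Weakly Coupled Bose Gas from an Exact Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a homogeneous Bose gas in three dimensions at zero temperature. Derezi\'nski and Pettinari have determined its phonon velocity one order beyond the Bogoliubov approximation, in the canonical and in the grand-canonical setting. We give a short proof of both results, under weaker hypotheses on the potential. An algebraic identity for the cubic vertices cancels the infrared singular terms exactly, before the momentum is sent to zero. The velocity is then obtained by dominated convergence.
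\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since Bogoliubov's paper of 1947 \cite{B}, the low-lying excitations of a Bose gas have been pictured as independent quasiparticles with the energy
\begin{equation}\label{disp}
\omega_\Bog(\k,\nu)=\sqrt{\frac{|\k|^4}{4}+\nu\frac{\hat v(\k)}{\hat v(\0)}|\k|^2}.
\end{equation}
In this formula $v$ is the pair potential and $\nu>0$ is proportional to the density. The slope $\sqrt\nu$ at $\k=\0$ is the first approximation to the velocity of \emph{phonons}.

Derezi\'nski and Pettinari \cite{DP} went one order further. They multiply the potential by a coupling constant $\kappa$, hold $\nu$ fixed, and apply Rayleigh--Schr\"odinger theory to one-quasiparticle states in the thermodynamic limit. The energy becomes $\omega_\Bog+\kappa\delta$, where $\delta$ is the sum of a \emph{Hellmann--Feynman term} $\delta_4$ and a \emph{Fermi golden rule term} $\delta_3$. Each of the two diverges like $|\k|^{-1}$, while their sum is of order $|\k|$.

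In \cite{DP} the two terms are expanded separately, two orders beyond the leading one. This takes second order Taylor expansions of the vertices, three integration regions and two systems of coordinates. The answer appears when most of the resulting terms are recognized as a total derivative. Our aim is a proof that needs no such expansions. It has four steps.

\begin{enumerate}
\item We express $\delta_4$ and $\delta_3$ through the function $\alpha_\p=2\omega_\Bog(\p,\nu)/|\p|^2$.
\item We divide each cubic vertex by its energy denominator, with remainder (Lemma \ref{lem:div}).
\item The quotient cancels the singular part of $\delta_4$ identically in $\k$. This leaves an exact formula for $\delta$ with the overall factor $\alpha_\k^{-1}\simeq|\k|/(2\sqrt\nu)$, see \eqref{exact}.
\item Only the limit of the other factor is needed. It follows from dominated convergence and one rough bound near the pole.
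\end{enumerate}

We obtain in this way the main theorem of \cite{DP}. The shift $\delta^\can$ is defined in Subsection \ref{sec:shift}.

\begin{thm}\label{thm:can}
Fix $\nu>0$ and let Assumption \ref{ass} hold. Then the canonical shift $\delta^\can(\k)$ exists for all sufficiently small $\k\neq\0$, and
\[
\omega_\Bog(\k,\nu)+\kappa\delta^\can(\k)=|\k|\big(c_\can(\nu,\hat v)+o(1)\big)\qquad\text{as }\k\to\0,
\]
where
\begin{equation}\label{ccan}
c_\can(\nu,\hat v)=\sqrt\nu-\kappa\frac{\hat v(\0)\sqrt\nu}{16}\int\frac{\d\p}{(2\pi)^3}\,\frac{\hat v(\p)^2}{\hat v(\0)^2}\,\frac{|\p|^4}{\omega_\Bog(\p,\nu)^3}.
\end{equation}
\end{thm}

In the grand-canonical setting the place of $\nu$ is taken by a parameter $\mu_0$, which differs from the chemical potential $\mu$ by a term of order $\kappa$; see Section \ref{sec:gcan}. The second theorem of \cite{DP} then follows in a few lines.

\begin{thm}\label{thm:gcan}
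Fix $\mu_0>0$ and let Assumption \ref{ass} hold with $\nu=\mu_0$. Then the grand-canonical shift $\delta^\gcan(\k)$ exists for all sufficiently small $\k\neq\0$, and
\[
\omega_\Bog(\k,\mu_0)+\kappa\delta^\gcan(\k)=|\k|\big(c_\gcan+o(1)\big)\qquad\text{as }\k\to\0,
\]
where
\[
c_\gcan=c_\can(\mu_0,\hat v)+\frac{\kappa\hat v(\0)}{4\sqrt{\mu_0}}\int\frac{\d\p}{(2\pi)^3}\,
\frac{\frac{|\p|^2}{2}+\mu_0\frac{\hat v(\p)}{\hat v(\0)}-\omega_\Bog(\p,\mu_0)}{\omega_\Bog(\p,\mu_0)}.
\]
\end{thm}

Both theorems hold for the complex shift, hence also for its real part, which is the quantity studied in \cite{DP}. Our hypotheses are weaker than those of \cite{DP}. We need two derivatives of $\hat v$ near the origin instead of five, and none elsewhere, and the dispersion relation may be concave at small momenta. As in \cite{DP}, the theorems describe the coefficient of $\kappa$ in a formal perturbation series. Nothing is claimed about the convergence of that series.

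Let us describe the related literature. The correction to the dispersion relation of a dilute gas was found by Beliaev \cite{Be}, and the grand-canonical treatment is due to Hugenholtz and Pines \cite{HP}. For contact interactions, the cancellation of the infrared divergences was also worked out by Giorgini \cite{G} and Morgan \cite{M}. In the weak coupling regime, the imaginary part of the shift was studied by Derezi\'nski, Li and Napi\'orkowski \cite{DLN}, and at positive temperatures in \cite{DP1}.

The idea behind step (2) comes from physics. Perturbation theory in density and phase variables is known to be free of infrared divergences; see Bogoliubov and Zubarev \cite{BZ} and Popov \cite{P}. The function $\alpha_\p$ is customary in that approach. Kurkjian, Castin and Sinatra \cite{KCS} discuss how the microscopic three-phonon vertex, which diverges off the energy shell, is related to the hydrodynamic one. A similar idea underlies the normal form of Gustafson, Nakanishi and Tsai \cite{GNT} for the Gross--Pitaevskii equation. The leading part of our division, for three small momenta, appears in \cite{DP1,DP}. What we add is an exact version, valid for general potentials and all momenta, and its use to cancel the Hellmann--Feynman term. We take the definitions from \cite{DP}, but use none of its results.

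The paper is arranged as follows. Section \ref{sec:ham} recalls the Hamiltonian and defines the shift. Section \ref{sec:comp} contains the algebra and the proof of Theorem \ref{thm:can}, with two analytic statements postponed to Section \ref{sec:est}. Theorem \ref{thm:gcan} is proved in Section \ref{sec:gcan}. Section \ref{sec:tail} is not needed for either theorem. It shows briefly that the ``tail terms'', which are left out of the definition of the shift, would not change it.

\section{Effective Hamiltonian in canonical approach}\label{sec:ham}

\subsection{Hypotheses and notation}

We write $p=|\p|$, and $F_p$ for the value of a radial function $F$ at $\p$. Set
\[
V_p:=\nu\frac{\hat v(\p)}{\hat v(\0)},\qquad g:=\frac{\hat v(\0)}{\nu},\qquad\text{so that }\hat v=gV.
\]

\begin{assump}\label{ass}
The function $\hat v$ on $\mathbb R^3$ is real, continuous and radial, with $\hat v(\0)>0$. Moreover:
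\begin{enumerate}
\item[(a)] $p^2+4V_p>0$ for all $p\geq0$;
\item[(b)] $w(\p):=\sup_{|\p'-\p|\leq1}|V_{p'}|$ belongs to $L^2(\mathbb R^3)$;
\item[(c)] $\hat v$ is $C^2$ near $\0$, and the radial profile of $V$ satisfies $V''(0)\neq-\frac12$.
\end{enumerate}
\end{assump}

\begin{remark}
The hypotheses of \cite{DP} imply Assumption \ref{ass}. They contain (a) and a stronger form of (c), and they require $\hat v\in H^2(\mathbb R^3)$. Sobolev's inequality on the ball $B(\p,1)$ gives $w(\p)^2\leq C\|V\|^2_{H^2(B(\p,1))}$, and integration over $\p$ yields (b).
\end{remark}

We abbreviate $\omega_p=\omega_\Bog(\p,\nu)$ and put
\[
\beta_p:=\sqrt{p^2+4V_p},\qquad\alpha_p:=\frac{\beta_p}{p}.
\]
All our algebra rests on the two relations
\begin{equation}\label{basic}
\omega_p=\frac{p^2}{2}\alpha_p,\qquad\alpha_p\omega_p=\frac{p^2}{2}+2V_p .
\end{equation}

\subsection{Separating the condensate}

Consider $N=nL^3$ bosons of unit mass in a periodic box of side $L$, with the interaction $\kappa v$, and let $\nu=\kappa n\hat v(\0)$. Sums over momenta run over $\frac{2\pi}{L}\mathbb Z^3$, and terms in which an operator carries the momentum $\0$ are omitted. Set
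\[
N_\p=a_\p^*a_\p,\qquad A_\p=a_\p a_{-\p},\qquad N^>=\sum_\p N_\p .
\]

Following \cite{GA,LNSS,DP}, we describe a state by its nonzero modes alone. The occupation of the zero mode is then the operator $N_\0=N-N^>$, and $a_\0^*$, $a_\0^{*2}$ turn into $\sqrt{N_\0}$, $\sqrt{N_\0(N_\0-1)}$. We work on the whole Fock space of the nonzero modes, setting these roots to zero where $N_\0<0$. Define $f$ by
\[
\sqrt{N_\0(N_\0-1)}=N_\0-\tfrac12+f(N_\0).
\]
Sorting the interaction by the number of zero-mode operators, we find that up to a constant the Hamiltonian equals
\begin{equation}\label{ham}
H_\Bog+\sqrt\kappa H_3+\kappa H_4+\kappa R+\kappa^{3/2}H_{3,x},
\end{equation}
where
\begin{align*}
H_\Bog&=\sum_\p\Big(\frac{p^2}{2}N_\p+V_p\big(N_\p+\tfrac12A_\p+\tfrac12A_\p^*\big)\Big),\\
H_3&=\sqrt{\frac{g}{L^3}}\sum_{\p,\rr}V_r\,(a_\rr+a_{-\rr}^*)\,a_{\p+\rr}^*a_\p,\\
H_4&=Q-\frac{\hat v(\0)}{2L^3}(N^>)^2-\frac{1}{2L^3}\big(N^>Y+YN^>\big)+\frac{W}{L^3},\\
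R&=\frac{1}{2L^3}f(N_\0)\sum_\p\hat v_pA_\p+\hc,
\end{align*}
and
\begin{align*}
Q&=\frac1{2L^3}\sum_{\p,\p',\rr}\hat v_r\,a_{\p+\rr}^*a_{\p'-\rr}^*a_{\p'}a_\p,\\
Y&=\sum_\p\hat v_p\big(N_\p+\tfrac12A_\p+\tfrac12A_\p^*\big).
\end{align*}
The operator $W$ is a fixed linear combination of $N^>$ and $\sum_\p\hat v_p(A_\p+A_\p^*)$. Its coefficients depend on how operators are ordered, and will play no role. The term $H_{3,x}$ comes from replacing $\sqrt{N_\0}$ by $\sqrt N$ in the cubic interaction, and does not enter at order $\kappa$. The tail term $R$ is discussed in Section \ref{sec:tail}.

Up to the choice of $W$, our $H_4$ is the operator $H_2^L+H_{4,1}^L+H_{4,2}^L+H_{4,3}^L$ of \cite{DP}. There $Q$ is split into the part diagonal in the occupation numbers, the terms $A_\p^*A_{\p'}$, and the rest. We keep it in one piece.

\subsection{Bogoliubov rotation}

Define $c_p$, $s_p$ by $c_p\pm s_p=\alpha_p^{\pm1/2}$, and substitute $a_\p=c_pb_\p-s_pb_{-\p}^*$. After subtraction of its ground state energy, $H_\Bog$ becomes $\sum_\p\omega_pb_\p^*b_\p$. We denote its ground state by $\Omega$, and write $\langle O\rangle=(\Omega|O\Omega)$. Note that
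\begin{equation}\label{cs}
\begin{gathered}
c_pc_q+s_ps_q=\frac{\alpha_p\alpha_q+1}{2\sqrt{\alpha_p\alpha_q}},\qquad
c_ps_q+s_pc_q=\frac{\alpha_p\alpha_q-1}{2\sqrt{\alpha_p\alpha_q}},\\
s_p^2\pm c_ps_p=\tfrac12\big(\alpha_p^{\pm1}-1\big),\qquad
4s_p^2=\alpha_p+\alpha_p^{-1}-2 .
\end{gathered}
\end{equation}

\subsection{Shift of dispersion relation}\label{sec:shift}

Let $\k\neq\0$. In finite volume $\k$ stands for a sequence of lattice momenta converging to it. Put
\[
\Delta(O):=(b_\k^*\Omega|O\,b_\k^*\Omega)-\langle O\rangle,\qquad G(z):=(H_\Bog-z)^{-1}.
\]
As in \cite{DP}, the shift is $\delta^\can=\delta_4^\can+\delta_3$, where
\begin{align}
\delta_4^\can(\k)&:=\lim_{L\to\infty}\Delta(H_4),\label{def4}\\
\delta_3(\k)&:=\lim_{\epsilon\searrow0}\lim_{L\to\infty}\Big[\big(H_3\Omega\big|G(\i\epsilon)H_3\Omega\big)
-\big(H_3b_\k^*\Omega\big|G(\omega_k+\i\epsilon)H_3b_\k^*\Omega\big)\Big].\label{def3}
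\end{align}

\section{Computing the corrections}\label{sec:comp}

From now on $\q=\k-\p$, and $\int F$ is short for $(2\pi)^{-3}\int F\,\d\p$. This integral is invariant under the exchange $\p\leftrightarrow\q$. We set $n^>:=\int s_p^2$. By Lemma \ref{lem:sums}, the integrals below converge absolutely (at fixed $\epsilon>0$), and the sums $L^{-3}\sum_\p$ tend to the corresponding integrals.

\subsection{Hellmann--Feynman correction}

\begin{prop}\label{prop:HF}
We have
\begin{equation}\label{HF}
\delta_4^\can(\k)=\frac{g\alpha_k}{4}I(k)+\frac{g}{\alpha_k}\big(T_4(k)-n^>V_k\big),
\end{equation}
where
\begin{align*}
I(k)&:=\int\big((\alpha_p-1)V_q+(1-\alpha_p^{-1})V_p\big),\\
T_4(k)&:=\frac14\int(\alpha_p^{-1}-1)(V_q-V_p).
\end{align*}
\end{prop}

\begin{proof}
By Wick's theorem, $\Delta(O)$ is the sum of those pairings in $\langle b_\k Ob_\k^*\rangle$ that do not join $b_\k$ to $b_\k^*$. The building blocks are
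\begin{align*}
\langle N_\p\rangle&=s_p^2,&\Delta(N_\p)&=c_k^2\delta_{\p,\k}+s_k^2\delta_{\p,-\k},\\
\langle A_\p\rangle=\langle A_\p^*\rangle&=-c_ps_p,&\Delta(A_\p)=\Delta(A_\p^*)&=-c_ks_k(\delta_{\p,\k}+\delta_{\p,-\k}).
\end{align*}
They give $\Delta(N^>)=c_k^2+s_k^2$, $\Delta(Y)=\hat v_k/\alpha_k$, $\Delta(W)=O(1)$, and
\[
\Delta(Q)=\frac1{L^3}\sum_\p\Big((c_k^2+s_k^2)\big(\hat v(\0)+\hat v_q\big)s_p^2+2c_ks_k\,\hat v_q\,c_ps_p\Big).
\]
For $O,O'\in\{N^>,Y\}$ we have $\Delta(OO')=\langle O\rangle\Delta(O')+\langle O'\rangle\Delta(O)+O(1)$, because a pairing that links $O$ to $O'$ involves only the modes $\pm\k$. Hence
\begin{equation}\label{compare}
\Delta(H_4)=\Delta\big(Q-\mu_1N^>\big)-\frac{\langle N^>\rangle}{L^3}\,\frac{\hat v_k}{\alpha_k}+O(L^{-3}),
\end{equation}
with
\begin{equation}\label{mu1}
\mu_1:=\frac{\langle\hat v(\0)N^>+Y\rangle}{L^3}=\frac1{L^3}\sum_\p\Big(\big(\hat v(\0)+\hat v_p\big)s_p^2-\hat v_pc_ps_p\Big).
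\end{equation}
Insert $c_k^2+s_k^2=\frac12(\alpha_k+\alpha_k^{-1})$ and $2c_ks_k=\frac12(\alpha_k-\alpha_k^{-1})$. Then $\Delta(Q-\mu_1N^>)$ tends to
\[
\frac{\alpha_k}{2}\int\big((s_p^2+c_ps_p)\hat v_q-(s_p^2-c_ps_p)\hat v_p\big)
+\frac1{2\alpha_k}\int(s_p^2-c_ps_p)(\hat v_q-\hat v_p).
\]
By \eqref{cs}, this equals $\frac14g\alpha_kI+g\alpha_k^{-1}T_4$.
\end{proof}

\subsection{Fermi golden rule correction}

Define the energy denominators and the vertices by
\begin{align}
z_\pm&:=\omega_p+\omega_q\mp\omega_k,\notag\\
J_\pm&:=V_k(1-\alpha_p\alpha_q)+V_p(1\pm\alpha_k\alpha_q)+V_q(1\pm\alpha_k\alpha_p).\label{J}
\end{align}

\begin{prop}\label{prop:FGR}
The limit $L\to\infty$ in \eqref{def3} equals
\begin{equation}\label{FGR}
-\frac{g}{8\alpha_k}\sum_\pm\int\frac{J_\pm^2}{\alpha_p\alpha_q\,(z_\pm-\i\epsilon)}.
\end{equation}
\end{prop}

\begin{proof}
In $H_3$ substitute $a_\rr+a_{-\rr}^*=\alpha_r^{-1/2}(b_\rr+b_{-\rr}^*)$ and the rotation of the other two factors. Normal ordering produces no linear terms, since a contraction of two factors would force the third to carry the momentum $\0$. Symmetrizing in the creation operators, we get
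\[
H_3=L^{-3/2}\sum_{\k,\p}\Big(\tfrac12\gamma_+\,b_\p^*b_\q^*b_\k+\tfrac16\gamma_-\,b_\p^*b_\q^*b_{-\k}^*\Big)+\hc,
\]
where $\k$ is for the moment a summation variable, and
\begin{align*}
\frac{\gamma_+}{\sqrt g}&=-\frac{V_k(c_ps_q+s_pc_q)}{\sqrt{\alpha_k}}+\frac{V_p(c_kc_q+s_ks_q)}{\sqrt{\alpha_p}}+\frac{V_q(c_kc_p+s_ks_p)}{\sqrt{\alpha_q}},\\
\frac{\gamma_-}{\sqrt g}&=-\frac{V_k(c_ps_q+s_pc_q)}{\sqrt{\alpha_k}}-\frac{V_p(c_ks_q+s_kc_q)}{\sqrt{\alpha_p}}-\frac{V_q(c_ks_p+s_kc_p)}{\sqrt{\alpha_q}}.
\end{align*}
By \eqref{cs}, $\gamma_\pm=\frac12\sqrt g\,(\alpha_k\alpha_p\alpha_q)^{-1/2}J_\pm$.

The three-quasiparticle vector $\xi=H_3\Omega$ has finite norm, because $V$ and $s$ are square summable on the lattice. We have
\[
H_3b_\k^*\Omega=b_\k^*\xi+\xi_+,\qquad b_\k\xi=\xi_-,\qquad
\xi_\pm:=\frac1{2L^{3/2}}\sum_\p\gamma_\pm\,b_{\pm\p}^*b_{\pm\q}^*\Omega .
\]
The vectors $b_\k^*\xi$ and $\xi_+$ have different numbers of quasiparticles, and
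\[
b_\k G(\omega_k+\i\epsilon)b_\k^*=G(\i\epsilon)+b_\k^*G(-\omega_k+\i\epsilon)b_\k .
\]
So the bracket in \eqref{def3} is
\[
-\sum_\pm\big(\xi_\pm\big|G(\pm\omega_k+\i\epsilon)\xi_\pm\big)=-\frac1{2L^3}\sum_\pm\sum_\p\frac{\gamma_\pm^2}{z_\pm-\i\epsilon},
\]
which tends to \eqref{FGR}.
\end{proof}

\subsection{Cancellation of the infrared terms}\label{sec:cancel}

Introduce
\begin{gather}
X:=\tfrac12(\alpha_p\alpha_q-1),\qquad B:=V_p\alpha_q+V_q\alpha_p,\qquad D:=\tfrac14(p^2-q^2)(\alpha_p-\alpha_q),\notag\\
U_\pm:=V_p+V_q+\tfrac12k^2X\pm\alpha_kD.\label{U}
\end{gather}
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:div}
We have
\begin{equation}\label{div}
J_\pm=\pm\alpha_kX\,z_\pm+U_\pm .
\end{equation}
Consequently $J_\pm^2=P_\pm z_\pm+U_\pm^2$, where $P_\pm:=\alpha_k^2X^2z_\pm\pm2\alpha_kXU_\pm$. Moreover,
\begin{equation}\label{quot}
\int\frac{P_++P_-}{\alpha_p\alpha_q}=2\alpha_k^2\big(I(k)-k^2n^>\big).
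\end{equation}
\end{lemma}

\begin{proof}
By \eqref{basic},
\begin{align*}
2B&=(\omega_p+\omega_q)\alpha_p\alpha_q-\tfrac12p^2\alpha_q-\tfrac12q^2\alpha_p,\\
2(\omega_p+\omega_q)X&=(\omega_p+\omega_q)\alpha_p\alpha_q-\tfrac12p^2\alpha_p-\tfrac12q^2\alpha_q .
\end{align*}
Subtraction gives $B=(\omega_p+\omega_q)X+D$. Insert this and $2V_k=\alpha_k\omega_k-\frac12k^2$ in
\[
J_\pm=V_p+V_q-2V_kX\pm\alpha_kB .
\]
The result is \eqref{div}.

Since $z_++z_-=2(\omega_p+\omega_q)$ and $U_+-U_-=2\alpha_kD$, we obtain
\[
P_++P_-=2\alpha_k^2X\big((\omega_p+\omega_q)X+2D\big)=2\alpha_k^2(XB+XD).
\]
Multiplying out, and using the formula for $s_p^2$ in \eqref{cs}, we find
\begin{align*}
\frac{XB}{\alpha_p\alpha_q}&=\tfrac12(\alpha_p-\alpha_q^{-1})V_q+\tfrac12(\alpha_q-\alpha_p^{-1})V_p,\\
\frac{XD}{\alpha_p\alpha_q}&=\tfrac12(p^2-q^2)(s_p^2-s_q^2).
\end{align*}
The first expression is the integrand of $I(k)$, symmetrized under $\p\leftrightarrow\q$. The integral of the second is
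\[
\int(p^2-q^2)s_p^2=\int(2\p\cdot\k-k^2)s_p^2=-k^2n^>.\qedhere
\]
\end{proof}

\subsection{Phonon velocity}

The remainders $U_\pm$ enter the shift through
\begin{equation}\label{T3}
T_3(k):=\lim_{\epsilon\searrow0}\ \frac18\sum_\pm\int\frac{U_\pm^2}{\alpha_p\alpha_q\,(z_\pm-\i\epsilon)}.
\end{equation}
For fixed $\p$ and $\k\to\0$ one has $U_\pm\to2V_p$ and $z_\pm\to2\omega_p$. The following proposition, proved in Section \ref{sec:est}, says that the limit can be taken under the integral.

\begin{prop}\label{prop:lim}
For sufficiently small $k>0$, the set $\{\p: z_+=0\}$ has measure zero and the limit \eqref{T3} exists. Furthermore,
\[
\lim_{k\to0}T_4(k)=0,\qquad
\lim_{k\to0}T_3(k)=\frac12\int\frac{V_p^2}{\alpha_p^2\,\omega_p}=\frac18\int\frac{p^4V_p^2}{\omega_p^3}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:can}]
Insert $J_\pm^2=P_\pm z_\pm+U_\pm^2$ in \eqref{FGR}. For small $k$, the factors $z_\pm/(z_\pm-\i\epsilon)$ tend to $1$ almost everywhere as $\epsilon\searrow0$, and their modulus is at most $1$. Dominated convergence and \eqref{quot} give
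\[
\delta_3(\k)=-\frac{g\alpha_k}{4}I(k)+\frac{g\alpha_kk^2}{4}n^>-\frac{g}{\alpha_k}T_3(k).
\]
When we add \eqref{HF}, the terms with $I(k)$ cancel. Since $\frac14\alpha_k^2k^2-V_k=\frac14k^2$, we arrive at the exact formula
\begin{equation}\label{exact}
\delta^\can(\k)=\frac{gk}{\beta_k}\Big(\frac{k^2}{4}n^>+T_4(k)-T_3(k)\Big).
\end{equation}
As $k\to0$ we have $\beta_k\to2\sqrt\nu$ and $\omega_k/k\to\sqrt\nu$. By Proposition \ref{prop:lim},
\[
\lim_{k\to0}\frac{\delta^\can(\k)}{k}=-\frac{g}{16\sqrt\nu}\int\frac{p^4V_p^2}{\omega_p^3}
=-\frac{\hat v(\0)\sqrt\nu}{16}\int\frac{\hat v_p^2}{\hat v(\0)^2}\,\frac{p^4}{\omega_p^3}.\qedhere
\]
\end{proof}

\section{Grand-canonical setting}\label{sec:gcan}

In the grand-canonical approach of \cite{DP} the zero mode is displaced so that the condensate density is $\mu_0/(\kappa\hat v(\0))$. The parameter $\mu_0$ is tied to the chemical potential by $\mu=\mu_0+\kappa\mu_1$, with $\mu_1$ given by \eqref{mu1} at $\nu=\mu_0$. The shift $\delta^\gcan$ is defined by \eqref{def4} and \eqref{def3}, with $\nu=\mu_0$ and with $H_4$ replaced by $Q-\mu_1N^>$.

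\begin{proof}[Proof of Theorem \ref{thm:gcan}]
Take $\nu=\mu_0$. The Fermi golden rule terms of the two settings coincide, so \eqref{compare} yields
\[
\delta^\gcan(\k)=\delta^\can(\k)+k\,\frac{n^>\hat v_k}{\beta_k}.
\]
The last fraction tends to $n^>\hat v(\0)/(2\sqrt{\mu_0})$. By \eqref{basic} and \eqref{cs},
\[
n^>=\int\frac{\frac12p^2+V_p-\omega_p}{2\omega_p}.
\]
It remains to apply Theorem \ref{thm:can}.
\end{proof}

\section{Tail terms}\label{sec:tail}

The term $\kappa R$ in \eqref{ham} is formally of order $\kappa$, but does not appear in \eqref{def4}. In \cite{DP} this is justified by exponential concentration of $N_\0$. A bound on one moment is enough. We assume, as in \cite{DP}, that $n>n^>$, which is true for small $\kappa$ at fixed $\nu$.

\begin{prop}
If $n>n^>$, then $(\psi|R\psi)=O(L^{-3/2})$ for $\psi=\Omega$ and for $\psi=b_\k^*\Omega$. In particular, $\Delta(R)\to0$.
\end{prop}

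\begin{proof}
We have
\[
A_\p=c_p^2b_\p b_{-\p}+s_p^2b_\p^*b_{-\p}^*-c_ps_p\big(1+b_\p^*b_\p+b_{-\p}^*b_{-\p}\big).
\]
The first term annihilates $\psi$. By \eqref{bounds} and Lemma \ref{lem:sums}, the sums of $s_p^2$, $s_p^4$ and $|\hat v_pc_ps_p|$ are $O(L^3)$. Therefore $\|L^{-3}\sum_\p\hat v_pA_\p\psi\|=O(1)$, and it suffices to bound $\|f(N_\0)\psi\|$.

Let $\bar m=(\psi|N_\0\psi)$, so that $\bar m/L^3\to n-n^>>0$. We have $|f(m)|\leq1/(2m)$ for integers $m\geq1$, and $|f(m)|\leq|m|+1$ for all integers. Distinguishing the cases $|m-\bar m|\leq\bar m/2$ and $|m-\bar m|>\bar m/2$, we get
\[
|f(m)|\leq CL^{-3}+CL^{-6}|m-\bar m|^3 .
\]

In the state $\psi$ the variables $N_\p+N_{-\p}$, one for each pair $\{\p,-\p\}$, are independent. For $\p\neq\pm\k$ such a variable is twice a geometric variable of mean $s_p^2$, so its $j$th moment is at most $C_j(s_p^2+s_p^{2j})$. The pair $\{\k,-\k\}$ has moments bounded in $L$. Rosenthal's inequality \cite{R} states that independent centered variables $\zeta_i$ satisfy
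\[
\mathbb E\Big|\sum\zeta_i\Big|^6\leq C\sum\mathbb E|\zeta_i|^6+C\Big(\sum\mathbb E\zeta_i^2\Big)^3 .
\]
On the lattice $s_p^2\leq CL$, whence $\sum_\p s_p^{12}=O(L^7)$. Thus $\|(N_\0-\bar m)^3\psi\|^2=O(L^9)$, and $\|f(N_\0)\psi\|=O(L^{-3/2})$.
\end{proof}

\section{Estimates on the integrals}\label{sec:est}

We write $\lesssim$ and $\asymp$ for bounds up to constants that depend on $\hat v$ and $\nu$. Assumption \ref{ass}(b) implies $V_p^2\lesssim\int_{B(\p,1)}w^2$, so $V$ vanishes at infinity. Together with (a) this gives $\beta_p\asymp1+p$, and hence
\begin{equation}\label{bounds}
\alpha_p\asymp\frac{1+p}{p},\qquad\omega_p\asymp p(1+p),\qquad
|\alpha_p-1|=\frac{4|V_p|}{p(\beta_p+p)}\lesssim\frac{|V_p|}{p(1+p)}.
\end{equation}

\subsection{Thermodynamic limit}

\begin{lemma}\label{lem:sums}
Fix $\epsilon>0$. The summands and integrands in Section \ref{sec:comp}, including $P_\pm/(\alpha_p\alpha_q)$, are $O(p^{-1}+q^{-1})$ on bounded sets and $O(V_p^2+V_q^2)$ at infinity, locally uniformly in $\k\neq\0$. They are integrable, and their sums $L^{-3}\sum_\p$ converge to their integrals.
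\end{lemma}

\begin{proof}
Let $h=|V_p|+|V_q|$. By \eqref{bounds} and \eqref{cs}, the functions $\alpha_p^{\pm1}-1$, $\alpha_q^{\pm1}-1$, $s_p$, $c_ps_p$ and $X$ are $O(h/p^2)$ at infinity. Hence $B$, $D$, $z_\pm X$, $J_\pm$ and $U_\pm$ are $O(h)$. This gives the bound at infinity.

On bounded sets, $\alpha_p$, $s_p^2$ and $c_ps_p$ are $O(1/p)$, while $X$, $B$, $D$, $J_\pm$ and $U_\pm$ are $O(1/(pq))$. The latter functions occur only in quadratic expressions divided by $\alpha_p\alpha_q\asymp1/(pq)$. As $k/(pq)\leq p^{-1}+q^{-1}$, the local bound follows.

Both $\p$ and $\q$ run over the lattice, so the points with $p<r$ or $q<r$ contribute $O(r^2)$ to the sums, uniformly in $L$. Once the lattice cells have diameter at most $1$,
\[
L^{-3}\sum_{p>\rho}V_p^2\leq\int_{p>\rho-1}w^2 ,
\]
so the contribution of large momenta is uniformly small as well. On the remaining compact set we have Riemann sums of a function jointly continuous in $\p$ and $\k$.
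\end{proof}

These bounds are also locally uniform in $\nu$. The limits are therefore unchanged if $N/L^3$ merely converges to $n$.

\subsection{Proof of Proposition \ref{prop:lim}}

Let $0<k\leq1$, so that $|V_p|,|V_q|\leq w(\p)$. By \eqref{bounds}, the integrand of $T_4$ is $O(w^2)$. It tends to zero pointwise, so $T_4(k)\to0$.

To treat $T_3$, use \eqref{bounds} to fix $M\geq3$, independent of $k$, such that
\begin{equation}\label{M}
\omega_p+\omega_q\geq2\omega_k\qquad\text{whenever }p+q\geq Mk .
\end{equation}

\medskip\noindent\textbf{The region $p+q>Mk$.}
Here $z_\pm\geq\omega_p/2$. Since $|p-q|\leq k$, we also have $k\leq p$ and $p/2\leq q\leq2p$. From \eqref{bounds},
\[
2|X|\leq|\alpha_p-1|\alpha_q+|\alpha_q-1|\lesssim\frac{w}{p^2},\qquad
\alpha_k|p^2-q^2|\leq\beta_k(p+q)\lesssim p .
\]
By \eqref{U} and \eqref{bounds}, it follows that
\[
|U_\pm-V_p-V_q|\lesssim\frac{k^2}{p^2}\,w+p\,|\alpha_p-\alpha_q|\lesssim w .
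\]
The middle expression tends to zero as $k\to0$ for each $\p\neq\0$, so $U_\pm\to2V_p$. Because $\alpha_q\gtrsim1$ and $\alpha_p\omega_p=\beta_p^2/2\gtrsim1$, the integrands in \eqref{T3} are $O(w^2)$, uniformly in $k$ and $\epsilon$. By dominated convergence we may set $\epsilon=0$ and then let $k\to0$. The contribution of this region to $T_3$ tends to
\[
\frac18\cdot2\int\frac{4V_p^2}{\alpha_p^2\cdot2\omega_p}=\frac12\int\frac{V_p^2}{\alpha_p^2\,\omega_p}.
\]

\medskip\noindent\textbf{The region $p+q\leq Mk$.}
We show that the contribution of this region has a limit as $\epsilon\searrow0$, which is $O(k^4|\log k|)$. We use bipolar coordinates, as in \cite{DP}:
\[
p=kx,\quad q=ky,\qquad x=t+u,\quad y=t-u,\qquad\tfrac12\leq t\leq\tfrac M2,\quad|u|\leq\tfrac12 .
\]
After integration over the azimuthal angle, $\d\p=4\pi k^3xy\,\d t\,\d u$. The integrals in \eqref{T3}, restricted to our region, become
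\begin{equation}\label{near}
\frac{k^4}{2\pi^2}\int_{-1/2}^{1/2}\d u\int_{1/2}^{M/2}\d t\;\frac{K_\pm}{\Phi_\pm-\i\eta},\qquad\eta=\frac\epsilon k,
\end{equation}
where
\begin{gather*}
\Phi_\pm=\frac{z_\pm}{k}=\tfrac12\big(x\beta_p+y\beta_q\mp\beta_k\big),\qquad
K_\pm=\frac{(xyU_\pm)^2}{\beta_p\beta_q},\\
xyU_\pm=xy(V_p+V_q)+\tfrac14\big(\beta_p\beta_q-k^2xy\big)\pm\tfrac14\beta_k(x^2-y^2)(y\beta_p-x\beta_q).
\end{gather*}
Near the origin $V$ and $\beta$ are $C^2$, and $\beta$ is positive. So for small $k$ the functions $K_\pm$ are bounded in $C^1$ and $\Phi_\pm$ in $C^2$, uniformly in $k$. Moreover, $\partial_t\Phi_\pm\to2\sqrt\nu$ uniformly as $k\to0$. In particular $\Phi_+$ vanishes for at most one $t$ for each $u$. In view of \eqref{M}, the set $\{z_+=0\}$ has measure zero.

We drop the subscript $\pm$ and put $F=K/\partial_t\Phi$, which is uniformly bounded in $C^1$. With the principal branch of the logarithm,
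\[
\int_{1/2}^{M/2}\frac{K\,\d t}{\Phi-\i\eta}=\Big[F\log(\Phi-\i\eta)\Big]_{t=1/2}^{t=M/2}-\int_{1/2}^{M/2}\partial_tF\,\log(\Phi-\i\eta)\,\d t .
\]
For $0<\eta\leq1$ we have $|\log(\Phi-\i\eta)|\lesssim1+\big|\log|\Phi|\big|$. The $t$-integral of this majorant is $O(1)$, because $\partial_t\Phi\asymp1$ and $\Phi$ is bounded. At $t=M/2$ we have $\Phi_\pm\gtrsim1$ by \eqref{M}, and $\Phi_-\gtrsim1$ holds everywhere.

It remains to bound $|\Phi_+|$ from below at $t=\frac12$. There $x+y=1$, so
\[
2\Phi_+=x(\beta_p-\beta_k)+y(\beta_q-\beta_k).
\]
By Assumption \ref{ass}(c), $\beta'(0)=0$ and $\beta''(0)=(1+2V''(0))/(2\sqrt\nu)\neq0$. Hence for small $r>0$ the derivative $\beta'(r)$ has a constant sign and $|\beta'(r)|\gtrsim r$. The two differences above thus have the same sign, and
\[
|\beta_p-\beta_k|\gtrsim k^2-p^2\geq k^2y,\qquad|\beta_q-\beta_k|\gtrsim k^2x .
\]
Therefore $|\Phi_+|\gtrsim k^2xy=k^2(\frac14-u^2)$ at $t=\frac12$, and the integral of $\big|\log|\Phi_+|\big|$ over $u$ is $O(|\log k|)$.

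By dominated convergence, \eqref{near} has a limit as $\epsilon\searrow0$, and this limit is $O(k^4|\log k|)$. Adding the two regions completes the proof of Proposition \ref{prop:lim}.\qed

\end{document}
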